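\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\def\endpf{\hfill$\blacksquare$\bigskip}
\begin{document}

\title{An Erd\H{o}s--S\'os Theorem for the Powers of the Degrees of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e_p(G)$ be the sum of the $p$th powers of the degrees of $G$. Caro and
Yuster showed that, for large $n$, a certain graph $H(n,k)$ maximizes $e_p$
among the $n$-vertex graphs with no path on $k$ vertices. We replace the path
by an arbitrary tree, under a condition on $n$ that is best possible apart from
one absolute constant. If $p\geq 2$ and $n-1\geq(1+200/p)(k-2)$, then every
$n$-vertex graph $G\neq H(n,k)$ with $e_p(G)\geq e_p(H(n,k))$ contains all trees
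on $k$ vertices. For $1<p<2$ the same holds above a threshold linear in $k$.
For trees of even order in which at least half of the vertices are leaves, we
obtain a sharp bound valid for all $n\geq k$ and all $p\geq 1$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $d(v)$ for the degree of a
vertex, $d_U(v)$ for the number of its neighbors in a set $U$, and $e(U)$ for
the number of edges inside $U$. For real $p\geq1$ put $e_p(G)=\sum_v d(v)^p$.
Following Caro and Yuster \cite{CaYu}, let $t_p(n,T)$ be the largest value of
$e_p$ on the $T$-free graphs of order $n$.

For $n\geq k\geq4$ put $b=\lfloor k/2\rfloor-1$. The graph $H(n,k)$ has $b$
vertices of degree $n-1$, and its other $n-b$ vertices span no edge if $k$ is
even and one edge if $k$ is odd. Theorem 1.2 of \cite{CaYu} says that $H(n,k)$
is the only extremal graph for the $k$-vertex path $P_k$ when $p\geq2$ is an
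integer and $n$ exceeds a bound of order $k^2$. Ai, Lei, Ning and Shi
\cite{ALNS} solved the problem for connected graphs. Ai, He, Liu and Ning
\cite{AHLN} then showed that $n\geq10k$ suffices for all real $p\geq2$, and the
exact threshold for paths is taken up in the recent preprint \cite{Fe}. The
proofs in \cite{AHLN,ALNS} rest on the structure of graphs without long paths.

For a general tree $T$ on $k$ vertices, the case $p=1$ is the Erd\H{o}s--S\'os
Conjecture: \emph{a $T$-free graph has average degree at most $k-2$}. It was
proved in 2026 by GPT-6 Astra (see \cite{RiSc,Wo}), and we refer to it as the
Erd\H{o}s--S\'os Theorem. For $p>1$, several special forests were treated in
\cite{CaYu,LLQS}. The closest result to ours is due to Hu, Lan and Liu
\cite{HLL}, who build on \cite{GLMP}. They show that if the smaller color class
of $T$ has $a\geq2$ vertices and $n\geq n_0(T,p)$, then every extremal graph
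contains $K_{a-1,n-a+1}$. One can deduce from this that
$t_p(n,T)\leq e_p(H(n,k))$ for sufficiently large $n$. However, their argument
passes through the K\H{o}v\'ari--S\'os--Tur\'an Theorem, and for balanced trees
it needs $n$ to be at least exponential in $k$.

Our main result gives this inequality for every tree, and determines how large
$n-k+1$ has to be up to an absolute constant factor.

\begin{theo}
\label{t11}
Let $T$ be a tree with $k\geq4$ vertices, let $p\geq2$ be real, and let
\[
n-1\geq\Big(1+\frac{200}{p}\Big)(k-2).
\]
Then every $T$-free graph $G$ with $n$ vertices satisfies
$e_p(G)\leq e_p(H(n,k))$, with equality only if $G=H(n,k)$.
\end{theo}

In particular, $n\geq101k$ suffices for all $p\geq2$. In the other direction,
the conclusion fails for every tree whenever $n\geq k$ and
$n-1\leq(1+\frac1{4p})(k-2)$; see Proposition \ref{p32}. The theorem is a
counterpart for degree powers of the spectral Erd\H{o}s--S\'os theorem of
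Cioab\u{a}, Desai and Tait \cite{CDT}. Its proof also handles smaller exponents.

\begin{theo}
\label{t12}
If $1<p<2$, the conclusion of Theorem \ref{t11} holds for all
$n\geq\big(\frac{200}{p-1}\big)^{1/(p-1)}k$.
\end{theo}

The coefficient of $k$ has to be at least exponential in $1/(p-1)$, again by
Proposition \ref{p32}. We can also name the trees for which the bound is
attained. They include all paths.

\begin{coro}
\label{c13}
Under the hypotheses of Theorem \ref{t11} or \ref{t12},
$t_p(n,T)=e_p(H(n,k))$ if and only if $T$ has a perfect matching or arises from
a tree by subdividing each edge once. For these trees $H(n,k)$ is the unique
extremal graph.
\end{coro}

Below these thresholds, disjoint copies of $K_{k-1}$ may do better than
$H(n,k)$. Our last result has no threshold and takes both constructions into
account.

\begin{theo}
\label{t14}
Let $T$ be a tree with $k\geq4$ vertices and $\ell$ leaves, and put $c=k/2-1$.
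For all $n\geq k$ and all real $p\geq1$,
\[
t_p(n,T)\leq\max\Big\{n(k-2)^p,\;
nc^p+\frac{cn\,((n-1)^p-c^p)}{n-1-c+\ell}\Big\}.
\]
In particular, if $k$ is even and $\ell\geq k/2$, then
\begin{equation}
\label{e0}
t_p(n,T)\leq\max\{n(k-2)^p,\;e_p(H(n,k))\}.
\end{equation}
\end{theo}

If $T$ is formed by attaching a leaf to each vertex of a tree of order $k/2$,
and $k-1$ divides $n$, then (\ref{e0}) is an equality for every $p\geq1$.

Section 2 develops an embedding procedure for graphs that have many vertices of
large degree. In Section 3 we use it to prove Theorems \ref{t11} and \ref{t12}
and Corollary \ref{c13}. Theorem \ref{t14} is proved in Section 4, and Section 5
describes what remains open.

\section{Vertices of large degree}

In Sections 2 and 3, $T$ is a tree with $k\geq4$ vertices and $G=(V,E)$ is a
graph with $n\geq k$ vertices. We put
\[
N=n-1,\qquad \kappa=k-2,\qquad \alpha=N-\kappa=n-k+1,\qquad \bar d(v)=N-d(v).
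\]
Note that $2b\leq\kappa\leq2b+1$, and that the smaller color class of $T$ has at
most $b+1$ vertices. For $Z\subseteq V$ define
\[
J(Z)=\sum_{z\in Z}\min\{1,\;2\bar d(z)/\alpha\}.
\]

Let $a$ be a positive integer. An \emph{$a$-frame} is a pair of sets
$Z'\subseteq V'\subseteq V$, with $|Z'|\geq a$ and $\alpha':=|V'|-k+1\geq1$,
such that
\begin{enumerate}
\item[(i)] each vertex of $Z'$ is nonadjacent to fewer than $\alpha'/2$ other
vertices of $V'$;
\item[(ii)] each vertex of $V'\setminus Z'$ has at least $a$ neighbors in $Z'$.
\end{enumerate}

\begin{lemma}
\label{l21}
If $J(Z)<|Z|-a+1$, then there is an $a$-frame $(Z',V')$ with $Z'\subseteq Z$.
\end{lemma}
\textbf{Proof:}\, For $Z'\subseteq V'$ put $\beta'=|Z'|-a+1$, and let $M'$ count
the ordered pairs $(z,v)\in Z'\times V'$ of distinct nonadjacent vertices. Start
with $V'=V$ and $Z'=\{z\in Z:\bar d(z)<\alpha/2\}$. Each vertex of
$Z\setminus Z'$ contributes $1$ to $J(Z)$, so the hypothesis gives
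\[
0\leq M'<\alpha'\beta'/2 .
\]
If a vertex violates (i), remove it from $Z'$ but keep it in $V'$. Then $\beta'$
drops by $1$ and $M'$ by at least $\alpha'/2$. If a vertex violates (ii), remove
it from $V'$. Then $\alpha'$ drops by $1$ and $M'$ by at least $\beta'$. Both
steps preserve the displayed inequality, so $\alpha'$ and $\beta'$ stay
positive. The process therefore ends with an $a$-frame. \endpf

The next lemma completes a partial embedding of $T$ inside a frame.

\begin{lemma}
\label{l22}
Let $(Z',V')$ be an $a$-frame. Let $r\in V(T)$, let $Q$ be the vertex set of a
(possibly empty) union of components of $T-r$, and let $A$ be a color class of
the tree $R=T-Q$ with $|A|\leq a$. Suppose that $T[Q\cup\{r\}]$ is embedded in
$G$ with the image of $Q$ outside $Z'$, and that either
\begin{enumerate}
\item $r\in A$ and the image of $r$ is in $Z'$, or
\item $r\notin A$, and the image of $r$ is outside $Z'$ and has at least $|A|$
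neighbors in $Z'$.
\end{enumerate}
Then $G$ contains $T$. In particular, a graph with an $a$-frame contains $T$
whenever $T$ has a color class of size at most $a$.
\end{lemma}
\textbf{Proof:}\, If $r\notin A$, first place its neighbors in $R$ on vertices
of $Z'$. We now grow the embedded subtree while maintaining two properties. The
vertices placed in $Z'$ are exactly the embedded vertices of $A$, and only these
may have unembedded neighbors.

Let $u$ be an unembedded vertex with an embedded neighbor, and let $z\in Z'$ be
the image of that neighbor. If $z$ has an unused neighbor $v\in V'\setminus Z'$,
place $u$ on $v$, and place all other neighbors of $u$ on unused neighbors of
$v$ in $Z'$. This is possible by (ii), since $|A|\leq a$, and it preserves both
properties.

Suppose that at some step $z$ has no such neighbor. By (i), fewer than
$\alpha'/2$ vertices of $V'\setminus Z'$ are unused. From then on we place all
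vertices in $Z'$, one at a time. As long as the embedding is incomplete, at
least $\alpha'$ vertices of $V'$ are unused, so more than $\alpha'/2$ vertices
of $Z'$ are unused. By (i), each used vertex of $Z'$ is adjacent to one of them.
All vertices with unembedded neighbors have their images in $Z'$, so the
embedding can be completed.

For the last assertion take $Q=\emptyset$ and $r\in A$. \endpf

We deduce that in a $T$-free graph, any set of more than $b$ vertices misses
many edges.

\begin{lemma}
\label{l23}
Let $G$ be $T$-free, and let $t=(N+\kappa)/2$ or $t=2\kappa$. Then every
$X\subseteq V$ satisfies
\[
\sum_{x\in X}\bar d(x)\geq(N-t)(|X|-b)\qquad\mbox{whenever } |X|>b .
\]
\end{lemma}
\textbf{Proof:}\, Put $m=|X|$. By Lemma \ref{l22} there is no $(b+1)$-frame, so
$J(X)\geq m-b$ by Lemma \ref{l21}. This gives the claim for $t=(N+\kappa)/2$,
where $N-t=\alpha/2$.

For $t=2\kappa$, consider the bipartite graph between $X$ and $Y=V\setminus X$.
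Each nonempty subgraph of it has a vertex in $X$ of degree at most $\kappa$ or a
vertex in $Y$ of degree at most $b$. Otherwise $T$ could be embedded greedily,
with its smaller class in $X$. Delete such vertices one at a time until exactly
$b$ vertices of $X$ remain. The remaining vertices of $Y$ then have degree at
most $b$. Hence at most $\kappa(m-b)+b(n-m)$ edges join $X$ to $Y$.

By the Erd\H{o}s--S\'os Theorem,
$2e(X)\leq m\min\{m-1,\kappa\}\leq b(m-1)+\kappa(m-b)$. Adding the two bounds
gives $\sum_{x\in X}d(x)\leq bN+2\kappa(m-b)$, which is the claim. \endpf

\section{Arbitrary trees}

The main step is to show that if $b$ vertices of a $T$-free graph miss few
edges, then the other vertices span few edges. It is essential that the
constant does not depend on $k$.

\begin{lemma}
\label{l31}
Let $G$ be $T$-free, let $Z$ be a set of $b$ vertices, and put $W=V\setminus Z$
and $J=J(Z)$. Let $\mu$ be the number of nonadjacent pairs in $Z\times W$.
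If $J=0$, then $G$ is a subgraph of $H(n,k)$. If $J>0$, then
\[
e(W)\leq5(\mu+JN).
\]
\end{lemma}
\textbf{Proof:}\, Put $j=\lfloor J\rfloor$. For $w\in W$ put $m(w)=b-d_Z(w)$, so
that $\sum_w m(w)=\mu$. Let $W'=\{w\in W:m(w)+j\geq1\}$. We first prove that
\begin{equation}
\label{e1}
e(W')\leq5(\mu+j|W|).
\end{equation}
It suffices to show that every nonempty $U\subseteq W'$ has a vertex $w$ with
$d_U(w)\leq5(m(w)+j)$, since we may then delete the vertices of $W'$ one by one.
Suppose instead that
\[
d_U(w)\geq5(m(w)+j)+1\qquad\mbox{for all } w\in U.
\]
Let $\overline m$ be the average of $m(w)$ over $U$. The average degree of
$G[U]$ is at most $\kappa\leq2b+1$, so $\overline m+j\leq2b/5$. In particular
$j<b$, and Lemma \ref{l21} gives a $(b-j)$-frame $(Z',V')$ with $Z'\subseteq Z$.
Choose $w_0\in U$ with $m(w_0)$ smallest, and put $i=m(w_0)+j$. Then
$1\leq i\leq2b/5$, and $G[U]$ has minimum degree at least $5i+1\geq4i+2$.

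We next cut a small piece off $T$. Let $\sigma=2i+2$, and note that
$\sigma\leq k-1$. Root $T$ anywhere, and let $r$ be a deepest vertex with at
least $\sigma$ proper descendants. The subtree of each child of $r$ has at most
$\sigma$ vertices. If one of them has exactly $\sigma$, let $Q$ be its vertex
set. Otherwise collect such subtrees until their total order first reaches
$\sigma$, and let $Q$ be the set of their vertices. In both cases
$\sigma\leq|Q|\leq2\sigma-2=4i+2$, and $r$ has at most $\sigma$ neighbors in
$Q$. The tree $R=T-Q$ has at most $2(b-i)+1$ vertices, so it has a color class
$A$ with $|A|\leq b-i\leq b-j$.

\smallskip
\noindent\textbf{Case 1:}\, $r\notin A$. Embed $T[Q\cup\{r\}]$ greedily in
$G[U]$, with $r$ on $w_0$. The vertex $w_0$ has at least
$|Z'|-m(w_0)\geq b-i$ neighbors in $Z'$.

\smallskip
\noindent\textbf{Case 2:}\, $r\in A$. By averaging, some $z\in Z'$ has at most
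$\overline m|U|/(b-j)\leq2|U|/5$ non-neighbors in $U$. Since $|U|\geq5i+2$, it
has at least $3i+6/5>\sigma$ neighbors in $U$. Place $r$ on $z$, place the
neighbors of $r$ in $Q$ on neighbors of $z$ in $U$, and embed the rest of $Q$
greedily in $G[U]$.

\smallskip
In either case Lemma \ref{l22} gives a copy of $T$. This contradiction proves
(\ref{e1}). If $j\geq1$, then $W'=W$ and we are done, because $|W|\leq N$.

Assume now that $j=0$. Then $P=W\setminus W'$ is the common neighborhood of $Z$.
Put $M=\sum_{z\in Z}\bar d(z)$. Since $J<1$, we have $J=2M/\alpha$ and
$\mu\leq M<\alpha/2$. Thus $\mu\leq\alpha-1$, and
\[
|P|\geq n-b-\mu\geq k-b.
\]
There is a $b$-frame by Lemma \ref{l21}. By Lemma \ref{l22}, the smaller color
class $A$ of $T$ must have exactly $b+1$ vertices. The other class $B$ then
satisfies $|B|+1\leq|P|$.

Let $u\in A$ have the smallest degree in $T$, say $\delta$. No $w\in W$ has
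$\delta$ neighbors in $P$, since we could then place $u$ on $w$, the rest of $A$
on $Z$, and $B$ in $P\setminus\{w\}$. So if $\delta=1$, no edge of $G[W]$ meets
$P$.

Suppose $\delta\geq2$. The degrees in $A$ add up to $k-1$, so $k=2b+3$, all
vertices of $A$ have degree $2$, and $|B|=b+2$. Each vertex of $W$ has at most
one neighbor in $P$. Moreover, $P$ does not span two disjoint edges. Indeed,
take two leaves of $T$. They lie in $B$ and have distinct neighbors. We could
map these two pendant edges onto the two disjoint edges, the other $b$ vertices
of $B$ onto $Z$, and the rest of $A$ into $P$. Hence $P$ spans at most one edge,
and at most $|W'|\leq\mu$ edges join $P$ to $W'$.

Together with (\ref{e1}), this gives $e(W)\leq6\mu$ for even $k$ and
$e(W)\leq6\mu+1$ for odd $k$. If $J=0$, then $\mu=0$ and $G$ is a subgraph of
$H(n,k)$. If $J>0$, then $M\geq1$ and $JN\geq2M\geq\mu+1$, so
$e(W)\leq5(\mu+JN)$. \endpf

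\noindent\textbf{Proof of Theorems \ref{t11} and \ref{t12}:}\, Let $G$ be
$T$-free, let $Z$ consist of $b$ vertices of largest degree, and put
$W=V\setminus Z$. If $J(Z)=0$, we are done by Lemma \ref{l31}. Assuming
$J(Z)>0$, we shall prove that
\begin{equation}
\label{e2}
e_p(G)<bN^p+(n-b)b^p .
\end{equation}
This suffices, since the right-hand side is at most $e_p(H(n,k))$.

Take $t=(N+\kappa)/2$ if $p\geq7$, and $t=2\kappa$ if $p<7$. In the second case
the hypotheses give $N\geq3\kappa$, so in both cases
$\alpha/2\leq N-t\leq\alpha$. Define
\[
S=\sum_{z\in Z}\min\{\bar d(z),N-t\}>0,\qquad
D=\max\Big\{t,\;\min_{z\in Z}d(z)\Big\}<N .
\]
We have $J(Z)\leq2S/\alpha\leq2S/(N-t)$ and
$\mu\leq\sum_{z\in Z}\bar d(z)\leq NS/(N-t)$. Lemma \ref{l31} therefore gives
\begin{equation}
\label{e3}
2e(W)\leq\frac{30NS}{N-t}.
\end{equation}
Writing $x_+=\max\{x,0\}$, we also have
\begin{equation}
\label{e4}
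\sum_{w\in W}(d(w)-t)_+\leq S .
\end{equation}
Indeed, if the left-hand side is positive, then all degrees in $Z$ exceed $t$,
so $S=\sum_{z\in Z}\bar d(z)$. In that case (\ref{e4}) is Lemma \ref{l23} for
$X=Z\cup\{w\in W:d(w)>t\}$.

Let $f(x)=x^p$ and $s(x,y)=(f(y)-f(x))/(y-x)$, with $s(x,x)=f'(x)$. For $z\in Z$
we have $\max\{d(z),t\}\geq D$. For $w\in W$ we have $d(w)\leq D$ and
$d(w)\leq b+d_W(w)$. Since $f$ is convex and increasing,
\begin{align*}
d(z)^p&\leq N^p-s(D,N)\min\{\bar d(z),N-t\},\\
d(w)^p&\leq b^p+s(b,t)\,d_W(w)+s(t,D)\,(d(w)-t)_+ .
\end{align*}
Sum these over all vertices, and use (\ref{e3}), (\ref{e4}) and
$s(b,t)\leq t^p/(t-b)$. We see that (\ref{e2}) will follow from
\begin{equation}
\label{e5}
\Phi:=\frac{(N-t)\big(s(D,N)-s(t,D)\big)}{t^p}>\frac{30N}{t-b}.
\end{equation}
As $b\leq\kappa/2$, the right-hand side of (\ref{e5}) is at most $60$ when
$p\geq7$, and at most $40\rho$ when $p<7$, where $\rho=N/t$. For the left-hand
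side we use the identity
\begin{equation}
\label{e6}
s(D,N)-s(t,D)=\int_0^1\!\!\int_t^N u\,f''\big((1-u)D+uy\big)\,dy\,du .
\end{equation}
If $p\geq2$ the integral is nondecreasing in $D$, and its value at $D=t$ gives
\begin{equation}
\label{e7}
\Phi\geq\rho^p-1-p(\rho-1).
\end{equation}

\noindent\textbf{Case 1:}\, $p\geq7$. Here $\rho-1=(N-\kappa)/(N+\kappa)$ lies
between $100/(p+100)$ and $1$. Hence $\rho\geq2^{\rho-1}$, and
$y=p(\rho-1)\geq700/107>6.5$. By (\ref{e7}), $\Phi\geq2^y-1-y>60$.

\smallskip
\noindent\textbf{Case 2:}\, $2\leq p<7$. Here $\rho\geq100/p$. The function
$(100/p)^{p-1}$ is increasing on $[2,7]$, so $\rho^{p-1}\geq50$. By (\ref{e7}),
$\Phi\geq\rho(\rho^{p-1}-p)>40\rho$.

\smallskip
\noindent\textbf{Case 3:}\, $1<p<2$. Since $N/\kappa\geq n/k$, we have
$\rho\geq100$ and $(p-1)\rho^{p-1}\geq100$. Now $f''$ is decreasing, so
(\ref{e6}) is at least $(N-t)f''(N)/2$. Thus
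\[
\Phi\geq\tfrac12(1-1/\rho)^2\,p(p-1)\rho^p\geq49\rho .
\]
This proves (\ref{e5}) in all cases. \endpf

\noindent\textbf{Proof of Corollary \ref{c13}:}\, By the two theorems, we only
have to decide when $H(n,k)$ is $T$-free. For even $k$ it contains $T$ exactly
when $b$ vertices can cover the edges of $T$. By K\H{o}nig's Theorem this happens
exactly when $T$ has no perfect matching.

For odd $k$ it contains $T$ exactly when $b$ vertices can cover all edges of $T$
but at most one. This is the case if the smaller class $A$ has at most $b$
vertices or contains a leaf. Otherwise $|A|=b+1$ and all vertices of $A$ have
degree $2$, so $T$ arises from a tree by subdividing each edge once. Conversely,
let $T$ be such a subdivision, and let $uv$ be an edge of $T$, where $v$ is an
original vertex. Match every other original vertex to its neighbor on the path
to $v$. This gives $b+1$ disjoint edges different from $uv$, and $b$ vertices
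cannot cover them. \endpf

We close the section with the lower bounds on the thresholds.

\begin{prop}
\label{p32}
We have $t_p(n,T)>e_p(H(n,k))$ in each of the following cases.
\begin{enumerate}
\item $p\geq2$, $n\geq k$ and $n-1\leq(1+\frac1{4p})(k-2)$.
\item $p>1$, $k=5$, and $n$ is a multiple of $4$ with
$8\leq n\leq2^{1/(p-1)}$.
\end{enumerate}
\end{prop}
\textbf{Proof:}\, In the first case $\kappa\geq8$, $N\leq9\kappa/8$ and
$N^p<1.3\kappa^p$. The graph $H(n,k)$ has at most $\kappa/2$ vertices of degree
$N$. Its other $n-b\leq\kappa$ vertices have degree at most
$(\kappa+1)/2\leq9\kappa/16$. Hence $e_p(H(n,k))<(0.65+0.32)\kappa^{p+1}$, which
is less than the value for $K_{k-1}$ together with isolated vertices.

In the second case
$e_p(H(n,5))=(n-1)^p+2^{p+1}+n-3\leq3n+2^{p+1}-5<3^pn$, and $3^pn$ is the value
for $n/4$ disjoint copies of $K_4$. \endpf

\section{Trees with many leaves}

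Theorem \ref{t14} rests on the following strengthening of the Erd\H{o}s--S\'os
Theorem. Attwa \cite[Lemma 6]{At} proved it for $X=V$ with $1$ in place of
$\ell$. The counting of orderings below, including the two rearrangements, comes
from the proof of the Erd\H{o}s--S\'os Theorem \cite{RiSc,Wo}. What we add is
that, at every stage of the induction, a leaf may be postponed if its neighbor
is mapped to a vertex of large degree.

\begin{lemma}
\label{l41}
Let $T$ be a tree with $k\geq4$ vertices and $\ell$ leaves. Let $G=(V,E)$ be
$T$-free, and let $L$ be the set of its vertices of degree at least $k-1$. If
$L\subseteq X\subseteq V$, then
\[
2e(X)\leq(k-2)|X|-\ell|L| .
\]
\end{lemma}
\textbf{Proof:}\, If $T$ is a star, then $L=\emptyset$ and the claim is clear.
Assume that it is not a star. By a leaf we always mean a leaf of $T$. We
consider subtrees $F$ of $T$ rooted at a non-leaf $r$.

For $v\in X$ and $B\subseteq X\setminus\{v\}$, say that $F$ \emph{appears at $v$
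in $B$} if, after omitting some (possibly none) of the leaves, $F$ can be
embedded in $G[B\cup\{v\}]$ so that $r$ goes to $v$ and the neighbor of each
omitted leaf goes into $L$. The tree $T$ itself never appears, because the
omitted leaves could be added greedily in $G$.

A \emph{triple} $(v,\pi,u)$ consists of a vertex $v\in X$, an ordering $\pi$ of
$X\setminus\{v\}$, and a neighbor $u\in X$ of $v$. Give each triple weight
$1/(|X|-1)!$, so that the total weight is $2e(X)$. Let $B$ be the set of
vertices preceding $u$ in $\pi$. Let $h^+(F)$ be the weight of the triples for
which $F$ does not appear at $v$ in $B$. Define $h^-(F)$ in the same way, with
$B\cup\{u\}$ in place of $B$. We need four facts.

\smallskip
(a) $h^+(F)\leq h^-(F)+|X|$. For given $v$ and $\pi$, at most one $u$ is counted
in $h^+$ but not in $h^-$.

\smallskip
(b) If $F$ is a single edge from $r$ to a leaf, then $h^+(F)\leq|X|-|L|$. A
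triple is counted only if $v\notin L$ and $u$ is the first neighbor of $v$ in
$\pi$.

\smallskip
(c) If $r$ has a single neighbor $r'$ in $F$, and $r'$ is not a leaf, then
$h^-(F)\leq h^+(F-r)$, where $F-r$ is rooted at $r'$. Indeed, if $F$ does not
appear at $v$ in $B\cup\{u\}$, then $F-r$ does not appear at $u$ in $B$.
Exchanging $u$ and $v$ gives the required injection.

\smallskip
(d) If $F=F_1\cup F_2$, where $F_1$ and $F_2$ share only the root, then
\[
h^+(F)\leq h^+(F_1)+h^+(F_2),\qquad h^-(F)\leq h^+(F_1)+h^-(F_2).
\]
To see this, take a triple counted in $h^\pm(F)$ but not in $h^+(F_1)$. Write
$\pi=\pi_1\pi_2u\pi_3$, where $\pi_1$ is the shortest (possibly empty) initial
segment in which $F_1$ appears at $v$. Appearances of $F_1$ and $F_2$ in
disjoint sets combine to an appearance of $F$, so $(v,\pi_2u\pi_1\pi_3,u)$ is
counted in $h^\pm(F_2)$. This map is injective, since $\pi_1$ is recovered as
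the shortest segment starting just after $u$ in which $F_1$ appears at $v$.

\smallskip
A one-vertex tree has $h^+=0$. By (a)--(d) and induction, a rooted subtree $F$
with $q$ edges that contains $\lambda$ leaves satisfies
\begin{equation}
\label{e8}
h^+(F)\leq q|X|-\lambda|L| .
\end{equation}

Delete one leaf from $T$, and root the resulting tree $T'$ at the neighbor $r$
of that leaf. Since $T$ is not a star, $r$ has a non-leaf neighbor $r'$. Write
$T'=F_1\cup F_2$, where $F_2$ consists of $r$ and the component of $T'-r$
containing $r'$. By (d), (c) and (\ref{e8}),
\[
h^-(T')\leq h^+(F_1)+h^+(F_2-r)\leq(k-3)|X|-(\ell-1)|L| .
\]
On the other hand, suppose $T'$ appears at $v$ in $B\cup\{u\}$. Then
$v\notin L$ and $u$ is the last neighbor of $v$ in $\pi$, for otherwise $T$
would appear. Hence $h^-(T')\geq2e(X)-(|X|-|L|)$, and the lemma follows. \endpf

\noindent\textbf{Proof of Theorem \ref{t14}:}\, Let $G$ be a $T$-free graph with
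$n$ vertices, and apply Lemma \ref{l41} to $X=\{v:d(v)>c\}$. At most $c(n-|X|)$
edges leave $X$, and $k-2=2c$. Therefore
\begin{equation}
\label{e9}
\sum_{v\in V}(d(v)-c)_+\leq2e(X)+c(n-|X|)-c|X|\leq cn-\ell|L| .
\end{equation}
Put
\[
\gamma=\max\Big\{\frac{(2c)^p-c^p}{c},\;\frac{(n-1)^p-c^p}{n-1-c+\ell}\Big\}.
\]
By convexity, $x^p\leq c^p+\gamma(x-c)_+$ for $0\leq x\leq2c$. Also
$x^p\leq c^p+\gamma(x-c+\ell)$ for $2c\leq x\leq n-1$, since this holds at both
endpoints. Apply the first bound outside $L$ and the second in $L$. By
(\ref{e9}) we get $e_p(G)\leq nc^p+\gamma cn$, which is the first assertion.

If $k$ is even and $\ell\geq k/2$, then $c=b$ and $n-1-c+\ell\geq n$. The second
term of the maximum is then at most $b(n-1)^p+(n-b)b^p=e_p(H(n,k))$. \endpf

\section{Concluding remarks and open problems}

Each vertex of $L$ contributes at least $k/2$ to the left-hand side of
(\ref{e9}), so $(k/2+\ell)|L|\leq(k/2-1)n$. If $\ell>k/2-2$, it follows that
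fewer than half of the vertices of a $T$-free graph have degree at least $k-1$.
This is the assertion of the Loebl--Koml\'os--S\'os Conjecture for such trees.

We have not optimized the constant $200$, and our method does not locate the
exact order from which $H(n,k)$ takes over. We expect that the two constructions
in (\ref{e0}) are the only obstacles.

\begin{conj}
\label{c51}
For every tree $T$ with $k\geq4$ vertices, every $n\geq k$ and every real
$p\geq1$,
\[
t_p(n,T)\leq\max\{n(k-2)^p,\;e_p(H(n,k))\}.
\]
\end{conj}

The case $p=1$ is the Erd\H{o}s--S\'os Theorem. Theorems \ref{t11} and \ref{t12}
prove the conjecture for all trees above the stated thresholds, and Theorem
\ref{t14} proves it for all $n$ and $p$ when $k$ is even and $\ell\geq k/2$. For
the other trees of even order, Theorem \ref{t14} gives it up to a factor
$n/(n-k/2+\ell)<2$. We have not been able to prove it in full.

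\end{document}
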